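# A short proof of Powell's bar recursive bound for abstract path orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Powell showed that the derivation trees of a finitely branching abstract path order can be computed from a modulus of minimal wellfoundedness by bar recursion of lowest type. We give a simpler proof. Our bar recursion returns a number, each of its steps takes a running maximum over a finite list, and its correctness is one inequality. Powell's complexity corollaries follow. We also show that his closure conjecture fails for the lowest fragment of System T.

## 1. The theorem

Let $\succ$, $\rhd$ and $\gg$ be binary relations on a set $X$. None is assumed transitive, and $\succeq$ is the reflexive closure of $\succ$. Put

$$\operatorname{succ}(x)=\{y: x\succ y\},\qquad \operatorname{sub}(x)=\{z: x\rhd z\}.$$

We call the members of these sets the *successors* and the *subterms* of $x$, although no term structure is assumed.

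Throughout, $\rhd$ is wellfounded: every nonempty set has a *$\rhd$-minimal* element, one with no subterm in the set. Moreover, $\gg$ is a *decomposition* of $\succ$:

- **(i)** if $x\succ y$, then $x\gg y$, or $x\rhd z\succeq y$ for some $z$;
- **(ii)** if $x\gg y\rhd z$, then $x\succ z$.

Let $W$ be the set of elements that start no infinite $\succ$-chain.

**Theorem 1 (termination principle [11, §3]).** *If there is no infinite chain $x_0\gg x_1\gg\cdots$ with $\operatorname{sub}(x_i)\subseteq W$ for all $i$, then $W=X$.*

The main result of [11] is the computational form of this principle. For it we adopt Powell's hypotheses:

- $X$ is identified with $\mathbb N$ by a coding, and the relations are primitive recursive.
- The sets $\operatorname{succ}(x)$ and $\operatorname{sub}(x)$ are finite, and are given as increasing lists by primitive recursive functions.
- $\operatorname{sub}(0)$ is empty.

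**Trees and moduli.** We write $*$ for concatenation or appending, and $|s|$ for the length of a list. The *derivation tree* of $x$, flattened to a list, is defined inductively by

$$D(x)=[x]*D(y_1)*\cdots*D(y_k),\qquad\text{where } \operatorname{succ}(x)=[y_1,\dots,y_k].$$

A priori it need not exist. Let $Y=X\times (X^*)^*$. A pair $(x,u)\in Y$ is *certified* if all subterms of $x$ have derivation trees and $u=[D(z):z\in\operatorname{sub}(x)]$. This is Powell's predicate $T_\rhd(x,u)$. The zero element $(0,[\,])$ of $Y$ is certified.

A *modulus* (of minimal wellfoundedness) is a functional $\omega:Y^{\mathbb N}\to\mathbb N$ with the following property. For every sequence $\alpha=(x_i,u_i)_{i\in\mathbb N}$ of certified pairs, $x_i\gg x_{i+1}$ fails for some $i<\omega(\alpha)$.

**The calculus.** $\mathsf T_i$ is Gödel's System T with recursion restricted to types of level at most $i$. The constant $\mathrm{rec}^\rhd$ gives wellfounded recursion along $\rhd$. The constant $\mathrm{BR}$ gives Spector's bar recursion [13] over lists $s\in Y^*$:

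$$B(s)=\begin{cases}g(s)&\text{if }\omega(\hat s)<|s|,\\ f(s,\lambda q.\,B(s*q))&\text{otherwise.}\end{cases}$$

Here $\hat s$ is $s$ followed by infinitely many copies of $(0,[\,])$. Powell's recursors take values in $X^*$. We need only values in $\mathbb N$, which can be represented by one-element lists. Terms may be interpreted in the continuous functionals. We use only their defining equations.

**Theorem 2 (main theorem [11, §3]).** *There is a closed term $\Phi$ of $\mathsf T_0+\mathrm{rec}^\rhd+\mathrm{BR}$ such that $\Phi(\omega,x)$ is the derivation tree of $x$, for every modulus $\omega$ and every $x\in X$.*

## 2. Previous work and what is new

Theorem 1 is a variant of a theorem of Goubault-Larrecq [5], which generalises work of Ferreira and Zantema [4]. See also [3, 12]. Its proof is the minimal bad sequence argument of Nash-Williams [9]. We claim no novelty for that argument, whose basic step appears below as Lemma 3.

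Buchholz [2] obtained complexity bounds by analysing wellfoundedness proofs for finitely branching path orders. Moser and Powell [8] extracted explicit programs for the multiset and lexicographic orders. Berardi, Oliva and Steila [1] used moduli and bar recursion to bound the lengths of transition sequences. Theorem 2 is due to Powell, and his is the only earlier proof of it that I know.

Powell's bar recursion builds exact trees. Each of its steps runs a second recursion, along $\rhd$, which treats a successor $y$ of $x$ in one of two ways. If $y$ lies below a subterm of $x$, it searches the stored trees for the tree of $y$. Otherwise it builds the trees of the subterms of $y$ and calls the bar recursion again. The results are then assembled into a tree.

**What is new** is a proof of Theorem 2 without this construction. We apply the minimal bad sequence step to the set of elements of height at most $n$, in place of $W$, and raise $n$ until this set contains every successor. Overestimates are harmless, so all successors can be treated alike.

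| | Powell's proof | This proof |
|---|---|---|
| Value of the bar recursion | exact derivation tree | upper bound on its height |
| One step | wellfounded recursion with case distinction, subtree search and reassembly | running maximum |
| Calculus used for one step | $\mathsf T_0+\mathrm{rec}^\rhd$ | $\mathsf T_0$ |
| Variant for inductively wellfounded orders | second program, compared with the first by double induction | the same step and the same lemma |

The cost is two routine primitive recursive operations: truncating a tree and sorting a finite list. Computing bounds in place of exact witnesses is a general idea from proof mining [7].

Section 3 is the entire proof, and it relies on no cited result. Section 4 contains complements, including the counterexample to the closure conjecture.

## 3. The proof

Call $G\subseteq X$ *closed* if it contains the successors of all its members.

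**Lemma 3.** *Let $G$ be closed and let $\operatorname{sub}(x)\subseteq G$. If $y$ is $\rhd$-minimal in $\operatorname{succ}(x)\setminus G$, then $x\gg y$ and $\operatorname{sub}(y)\subseteq G$.*

*Proof.* If $x\rhd z\succeq y$, then $y\in G$, which is false. So (i) gives $x\gg y$. By (ii), the subterms of $y$ are successors of $x$. By minimality of $y$, they lie in $G$. ∎

*Proof of Theorem 1.* The set $W$ is closed, and every element outside $W$ has a successor outside $W$. If $W\ne X$, choose $x_0$ to be $\rhd$-minimal in $X\setminus W$, and $x_{i+1}$ to be $\rhd$-minimal in $\operatorname{succ}(x_i)\setminus W$. By Lemma 3, this is a chain of the excluded kind. ∎

From now on we work under the hypotheses of Theorem 2.

### Heights

The *height* $h(x)\in\mathbb N\cup\{\infty\}$ is the supremum of the numbers of entries in $\succ$-chains starting at $x$. With the convention $\max\emptyset=0$,

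$$h(x)=1+\max\{h(y):y\in\operatorname{succ}(x)\}.$$

Hence each set $G_n=\{x:h(x)\le n\}$ is closed.

Define truncated derivation trees by

$$D_0(x)=[\,],\qquad D_{n+1}(x)=[x]*D_n(y_1)*\cdots*D_n(y_k),$$

where $\operatorname{succ}(x)=[y_1,\dots,y_k]$. The map $(n,x)\mapsto D_n(x)$ is primitive recursive. Indeed, generate the chains from $x$ with at most $n$ entries level by level, sort them lexicographically with prefixes first, and list their last entries.

By induction on $n$, if $h(x)\le n$ then $D(x)$ exists and equals $D_n(x)$. By induction on $|D(x)|$, if $D(x)$ exists then $h(x)\le|D(x)|$. Put

$$\langle y\rangle_n=\bigl(y,\,[D_n(z):z\in\operatorname{sub}(y)]\bigr),\qquad \|u\|=\max\{|d|:d\in u\}.$$

The two observations give:

- **(a)** if $\operatorname{sub}(y)\subseteq G_n$, then $\langle y\rangle_n$ is certified;
- **(b)** if $(x,u)$ is certified, then $\operatorname{sub}(x)\subseteq G_{\|u\|}$.

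### The running maximum

Let $(x,u)\in Y$ and $p:Y\to\mathbb N$. Reorder $\operatorname{succ}(x)$ as $y_1,\dots,y_k$ so that $y_j\rhd y_i$ implies $i<j$. To do this, repeatedly remove the least $\rhd$-minimal element of what remains. Define

$$n_0=\|u\|,\qquad n_j=\max\bigl(n_{j-1},\,p(\langle y_j\rangle_{n_{j-1}})\bigr),\qquad L((x,u),p)=n_k+1.$$

The sorting is primitive recursive, and the loop is a recursion of type $\mathbb N$. So $L$ is definable in $\mathsf T_0$.

**Lemma 4.** *If $(x,u)$ is certified and $L((x,u),p)<h(x)$, then there is a certified pair $(y,v)$ with $x\gg y$ and $p(y,v)<h(y)$.*

*Proof.* Since $h(x)>n_k+1$, some successor of $x$ has height greater than $n_k$. As $n_0\le\dots\le n_k$, there is a least $j$ with $h(y_j)>n_j$.

Put $n=n_{j-1}$. The set $G_n$ contains $\operatorname{sub}(x)$, by (b). It also contains $y_1,\dots,y_{j-1}$, but not $y_j$. So $y_j$ is $\rhd$-minimal in $\operatorname{succ}(x)\setminus G_n$.

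By Lemma 3 and (a), we have $x\gg y_j$ and $\langle y_j\rangle_n$ is certified. Finally, $p(\langle y_j\rangle_n)\le n_j<h(y_j)$. ∎

### Proof of Theorem 2

Let $\operatorname{last}(s)$ be the last entry of $s$, or $(0,[\,])$ if $s$ is empty. With $\omega$ as a parameter, define

$$
\begin{aligned}
B(s)&=\begin{cases}0&\text{if }\omega(\hat s)<|s|,\\ L(\operatorname{last}(s),\,\lambda q.\,B(s*q))&\text{otherwise,}\end{cases}\\[2pt]
H(x)&=B([\langle x\rangle_m]),\quad\text{where } m=\max\{H(z):z\in\operatorname{sub}(x)\},\\[2pt]
\Phi(\omega,x)&=D_{H(x)}(x).
\end{aligned}
$$

The first line is an instance of $\mathrm{BR}$, the second is an instance of $\mathrm{rec}^\rhd$, and the third is an explicit definition.

Let $\omega$ be a modulus. A *certified chain ending in $x$* is a nonempty list of certified pairs whose first components form a $\gg$-chain ending in $x$. For such a list $s$, every entry of $\hat s$ is certified, and $\gg$ cannot fail at an index below $|s|-1$. Therefore

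$$\omega(\hat s)\ge|s|.\tag{1}$$

Call such a chain *bad* if $B(s)<h(x)$. By (1), $B(s)$ is given by its second clause, so Lemma 4 extends every bad chain to a bad chain with one more entry. Repeating this would give an infinite $\gg$-chain of certified pairs, which is impossible because $\omega$ is a modulus. So no chain is bad. In particular,

$$h(x)\le B([(x,u)])\quad\text{for every certified }(x,u).\tag{2}$$

Now $h(x)\le H(x)$ follows by $\rhd$-induction. The induction hypothesis gives $\operatorname{sub}(x)\subseteq G_m$, so $\langle x\rangle_m$ is certified by (a), and (2) applies. Hence $\Phi(\omega,x)=D_{H(x)}(x)=D(x)$. ∎

## 4. Complements

### 4.1 The complexity corollaries

Powell's derivational complexity is $h-1$, so it is bounded by $H$.

Suppose that $\mathrm{rec}^\rhd$ is definable in $\mathsf T_0$. Oliva and Steila [10, Corollary 3.5] prove that if $\omega$ is a closed term of $\mathsf T_i$, then the bar recursor controlled by $\omega$, with entries and values of type $\mathbb N$, is definable in $\mathsf T_{i+3}$. After coding $Y$ in $\mathbb N$, a modulus in $\mathsf T_i$ therefore puts $H$ and $D$ in $\mathsf T_{i+3}$, as in [11, §3.1].

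For $i=0$, Powell improves this to $\mathsf T_1$ by citing Howard [6]. That deduction uses only that there is a single bar recursion of lowest type with parameters in $\mathsf T_0$. It applies to $B$ unchanged.

The result of [11, §3.2] comes directly from Lemma 4.

**Corollary 5.** *Let $\sqsupset$ be a decidable wellfounded relation on $Y$. Suppose that $(x,u)\sqsupset(y,v)$ whenever both pairs are certified and $x\gg y$. Then $D$ is total and definable in $\mathsf T_0+\mathrm{rec}^\rhd+\mathrm{rec}^\sqsupset$. In particular, it is definable in $\mathsf T_i$ if both recursors are.*

*Proof.* By recursion along $\sqsupset$, define

$$C(q)=L\bigl(q,\ \lambda r.\ \text{if } q\sqsupset r\text{ then }C(r)\text{ else }0\bigr).$$

By Lemma 4, the set of certified pairs with $C(x,u)<h(x)$ has no $\sqsupset$-minimal element, so it is empty. Thus (2) holds with $C(q)$ in place of $B([q])$. Make the same replacement in $H$ and conclude as before. ∎

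### 4.2 Powell's particular term

Powell states Theorem 2 for a specific term, which we call $\Phi^{\mathrm P}$. Nothing above needs that term. For completeness we check it too, which is now an induction on finite height.

If $s$ ends in $(x,u)$ and $\omega(\hat s)\ge|s|$, his equations read

$$\Psi(s)=[x]*R_s(y_1)*\cdots*R_s(y_k),\qquad\text{where }\operatorname{succ}(x)=[y_1,\dots,y_k],$$

$$R_s(y)=\begin{cases}u_i[y]&\text{if }\operatorname{sub}(x)_i\succeq y\text{ for some }i,\\ \Psi\bigl(s*(y,[R_s(z):z\in\operatorname{sub}(y)])\bigr)&\text{otherwise.}\end{cases}$$

Here $d[y]$ searches $d$ for a sublist that is the derivation tree of $y$. Finally,

$$\Phi^{\mathrm P}(x)=\Psi\bigl([(x,[\Phi^{\mathrm P}(z):z\in\operatorname{sub}(x)])]\bigr).$$

Let $\omega$ be a modulus, so that all heights are finite. We show by induction on $h(x)$ that $\Psi(s)=D(x)$ for every certified chain $s$ ending in $x$. By (1), it suffices to prove $R_s(y)=D(y)$ for $y\in\operatorname{succ}(x)$, which we do by $\rhd$-induction on $y$.

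In the first case, $D(y)$ is a segment of $u_i$, so the search finds it. In the second case, (i) gives $x\gg y$. By (ii) and the inner hypothesis, the new pair is certified. Since $h(y)<h(x)$, the outer hypothesis applies. This proves the claim, and $\Phi^{\mathrm P}=D$ follows by $\rhd$-induction.

### 4.3 The closure conjecture fails for $\mathsf T_0$

Powell [11, §3.1] conjectured that his program is "closed on fragments of System T". We read this as follows: if $\mathrm{rec}^\rhd$ is in $\mathsf T_0$ and the modulus is in $\mathsf T_i$, then $D$ is in $\mathsf T_i$.

The numerical functions of $\mathsf T_0$ are the primitive recursive ones, so the next result refutes this for $i=0$. It also shows that $\mathrm{BR}$ cannot be omitted from Theorem 2. We make no claim about $i\ge1$.

**Proposition 6.** *There is an instance of the setting of Theorem 2 in which $\mathrm{rec}^\rhd$ and a modulus are definable in $\mathsf T_0$, but $h$ has no primitive recursive bound.*

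*Proof.* Let $X$ be the set of finite words over $\mathbb N$. Write $m\cdot w$ for the word with first letter $m$ and tail $w$. Code the empty word by $0$, and $m\cdot w$ by $2^m(2c+1)$, where $c$ codes $w$.

The empty word has no subterms or successors. The only subterm of $m\cdot w$ is $w$. Subterms have smaller codes, so $\mathrm{rec}^\rhd$ is definable in $\mathsf T_0$.

Define $\succ$ and $\gg$ by recursion on the length of the left-hand word. Let $m\cdot w\succ y$ hold exactly when $w\succeq y$ or $m\cdot w\gg y$. The instances of $\gg$ are

$$
\begin{aligned}
m\cdot w&\gg m\cdot v, &\qquad (m+1)\cdot w&\gg m\cdot(m+1)\cdot v &&\text{whenever } w\succ v,\\
(m+1)\cdot w&\gg m\cdot w, &\qquad (m+1)\cdot w&\gg m\cdot m\cdot w &&\text{for all } w.
\end{aligned}
$$

Condition (i) holds by definition. In each of the four rules, the tail of the right side is a successor of the left side, so (ii) holds. The finite lists of $\succ$- and $\gg$-successors of $m\cdot w$ are computed directly from $m$, $w$ and $\operatorname{succ}(w)$, so they are primitive recursive.

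*The modulus.* Given $\alpha=(x_i,u_i)_i$, let $m$ be the first letter of $x_0$, or $0$ if $x_0$ is empty. Put

$$i_0=0,\qquad i_{r+1}=i_r+\|u_{i_r}\|+1,\qquad \omega(\alpha)=i_{m+1}.$$

This is a definition in $\mathsf T_0$. Suppose that all pairs are certified and that $x_i\gg x_{i+1}$ for all $i<\omega(\alpha)$. Each step either lowers the first letter, or keeps it and replaces the tail by one of its successors. In the latter case $\|u_i\|$, the length of the tail's derivation tree, strictly decreases. So the first letter drops between positions $i_r$ and $i_{r+1}$ for every $r\le m$. It cannot drop $m+1$ times starting from $m$. Hence $\omega$ is a modulus.

*The lower bound.* Put $\delta=h-1$, and let $A$ be the Ackermann–Péter function. We show, by lexicographic induction on $(m,n)$, that for all $w$

$$\delta(w)\ge n\ \Longrightarrow\ \delta(m\cdot w)\ge A(m,n).$$

- For $A(0,n)=n+1$, use $0\cdot w\succ w$.
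- For $A(m+1,0)=A(m,1)$, use $(m+1)\cdot w\succ m\cdot m\cdot w$ and $\delta(m\cdot w)\ge1$.
- For $A(m+1,n+1)=A(m,A(m+1,n))$, choose $v$ with $w\succ v$ and $\delta(v)\ge n$. Use $(m+1)\cdot w\succ m\cdot(m+1)\cdot v$ and apply the induction hypothesis twice.

The word consisting of $m$ followed by $m$ zeros therefore has height greater than $A(m,m)$. Its code is primitive recursive in $m$, whereas $A(m,m)$ has no primitive recursive bound. ∎
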